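# Optimal Randomized Sorting with Adversarial Comparisons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sorting when an adaptive adversary decides every comparison between values that differ by at most 1. Trevisan gave a randomized algorithm with error 4 that uses $O(N\log^2N)$ comparisons. We achieve error 3 with $O(N\log N)$ comparisons, with the same round bound and success probability. We also prove that every error below 3 requires $\Omega(N^{3/2})$ comparisons, even with randomization. Together with a known deterministic algorithm, this determines the complexity of sorting for every attainable error. We further give a selection algorithm with error 3 and $O(N)$ comparisons, and show that 3 is again optimal when the failure probability is $N^{-2}$.

## 1. Introduction

### The model

There are $N$ items with fixed, unknown real values. In inequalities we identify an item with its value. A comparison of $x$ and $y$ names a winner. If $|x-y|>1$, the larger item wins. Otherwise an adversary chooses the winner. Thus

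$$x\text{ beats }y\quad\Longrightarrow\quad y\le x+1 .$$

The adversary is *adaptive*. In our upper bounds it knows the values and all random choices made so far, including all queries of the current parallel round. It may answer repeated queries inconsistently. Our lower bounds hold even for consistent adversaries that see only the values and the queries.

An ordering has *error at most $k$* if $x\le y+k$ whenever $x$ precedes $y$. Let $X_{(i)}$ denote the $i$-th smallest value in $X$. *Selection of rank $i$ with error $k$* asks for an item within $k$ of $X_{(i)}$.

### Previous results

Ajtai, Feldman, Hassidim and Nelson [1] introduced the model. They gave a deterministic sorting algorithm with error 2 and $O(N^{3/2})$ comparisons; see also Shen, Sheng and Wu [7]. They also proved that deterministic sorting with constant integer error $k$ needs $\Omega(N^{1+1/2^{k-1}})$ comparisons. Error below 2 cannot be achieved with high probability by any algorithm [1, 2].

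Randomized maximum finding is possible with error 3, $O(N)$ comparisons and polynomially small failure probability [1]. Acharya, Falahatgar, Jafarpour, Orlitsky and Suresh [2] obtained error 2 with $O(N\log(1/\varepsilon))$ comparisons and failure probability $\varepsilon$. They also showed that, against a *non-adaptive* adversary, quicksort has error 2 and uses $O(N\log N)$ expected comparisons.

To my knowledge, the best previous results for sorting and general selection against an adaptive adversary are those of Trevisan [8]. His randomized algorithms fail with probability below $N^{-2}$. He obtained:

- sorting with error 4, using $O(N\log^2N)$ comparisons and $O(\log N)$ rounds;
- selection with error 4, using $O(N\log N)$ comparisons;
- deterministic sorting with error $2d$, using $d$ rounds and $dN^{1+O(1/d)}$ comparisons;
- selection with error 202, using $d+O(\log d)$ rounds and $dN^{1+O(1/d)}\log N$ comparisons.

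He asked whether error 3 is possible with $\widetilde O(N)$ comparisons, whether constant-error sorting is possible with $O(N\log N)$, and whether constant-error selection is possible with $O(N)$. We answer all three questions affirmatively.

### New results

Fix any constant $c>0$. Our upper bounds on comparisons and rounds hold on every execution.

**Theorem 1.** There is a randomized algorithm that uses $O(N\log N)$ comparisons and $O(\log N)$ rounds, and sorts with error at most 3 with probability at least $1-N^{-c}$.

**Theorem 2.** Let $k<3$ and $\gamma>0$. Any algorithm that sorts with error at most $k$ with probability at least $1/2+\gamma$ makes at least $\gamma(N-1)\sqrt N/7$ expected comparisons on some input, against some adversary.

**Theorem 3.** The following hold for selection of any rank.

- **(a)** Error 3 is achievable with $O(N)$ comparisons and failure probability at most $N^{-c}$.
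- **(b)** Error 2 is achievable with $O(N\log N)$ comparisons and failure probability at most $N^{-c}$.
- **(c)** Error $k<3$ with failure probability at most $N^{-2}$ requires $\Omega(N\log N/\log\log N)$ comparisons in the worst case.

**Theorem 4.** For every integer $1\le d\le\log_2N$, one can sort (and hence select) with error at most 3 in $d$ rounds, using $O(dN^{1+2/(d+1)}\log N)$ comparisons, with failure probability at most $N^{-c}$.

On widely separated values, these problems become exact sorting and selection, so the classical lower bounds apply. For failure probability $N^{-2}$, the comparison complexities are therefore as follows.

| Error | Sorting | Selection |
|---|---|---|
| $2\le k<3$ | $\Theta(N^{3/2})$ | $\Omega(N\log N/\log\log N)$ and $O(N\log N)$ |
| $k\ge3$ | $\Theta(N\log N)$ | $\Theta(N)$ |

We do not close the $\log\log N$ gap for selection, and we do not claim that the exponent in Theorem 4 is optimal.

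Theorem 1 starts from Trevisan's observation that a badly unbalanced pivot reveals a dense cluster of values. The new step uses the cluster to put a constant fraction of the current items in their *final* positions. This costs $O(\log N)$ comparisons per placed item, and each item is placed only once.

## 2. Tools

We write $N$ for the original input size and $n$ for the size of a current set $X$. Let $F(t)$ be the fraction of items of $X$ that are at most $t$. "By symmetry" means by negating all values and reversing all answers.

Position $i$ of an ordering with error at most $k$ solves selection with error $k$. Indeed, some item in positions $i,\dots,n$ is at most $X_{(i)}$, and some item in positions $1,\dots,i$ is at least $X_{(i)}$.

### Round robins

A *round robin* compares every pair in a set once. Ordering by number of wins has error at most 2 [1]: if $x>y+2$, then $x$ beats $y$ and everything that $y$ beats.

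In a round robin on $u$ items, let $w(x)$ be the number of wins of $x$ plus $1/2$. The average of $w$ is $u/2$. Call $x$ *central* if $u/4\le w(x)\le3u/4$.

A central item always exists. If the set $U$ of items with $w<u/4$ is nonempty, averaging within $U$ gives a member with $w\ge|U|/2$. Hence $|U|<u/2$. By symmetry, fewer than $u/2$ items have $w>3u/4$.

To *split at a pivot $p$*, compare $p$ with every other item. Let $L$ be the items that lose to $p$, and $R$ those that beat it. Items of $L$ are at most $p+1$, and items of $R$ are at least $p-1$. So in the arrangement $L,p,R$, a pair from different parts is inverted by at most 2.

**Lemma 1 ([1, 7]).** One can sort $n$ items deterministically with error at most 2, using $O(n^{3/2})$ comparisons and $O(\sqrt n)$ rounds.

*Proof.* Play a round robin on $\lceil\sqrt n\rceil$ items. Split at a central item, keeping the answers already known, and recurse on both sides. Apart from recursion, a call takes two rounds and $O(n)$ comparisons. Each side has size at most $n-\sqrt n/4\le(\sqrt n-1/8)^2$. The recursion depth is therefore at most $8\sqrt n$. ∎

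### Samples and scores

For $0<\delta\le1/18$, put

$$g=g(\delta)=\lceil(c+4)\delta^{-2}\ln N\rceil .$$

Call $G\subseteq X$ *representative* if, for every $t$, the fraction of $G$ that is at most $t$ is within $\delta$ of $F(t)$. Hoeffding's inequality [6] also holds for sampling without replacement. It shows that a uniformly random subset of a fixed size at least $g$ fails to be representative with probability at most

$$2Ne^{-2\delta^2g}\le N^{-c-6}. \tag{1}$$

This holds conditionally on the entire history before the subset is drawn. Representativeness depends only on the values, so later answers cannot affect it.

To *score* a set of $n\ge g$ items, partition it uniformly at random into groups of predetermined sizes in $[g,2g)$. Play a round robin in each group. For $x$ in group $G$, put $s(x)=w(x)/|G|$. Scoring takes one round and at most $gn$ comparisons.

**Lemma 2.** Suppose all groups are representative. For every real $t$ and every $a\ge0$:

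1. Every item $x\le t$ has $s(x)\le F(t+1)+\delta$. At most $2(a+\delta)n$ such items have $s(x)\ge F(t+1)-a$.
2. Every item $x>t+1$ has $s(x)\ge F(t)-\delta$. At most $2(a+\delta)n$ such items have $s(x)\le F(t)+a$.

*Proof.* Let $U$ be a nonempty set of items in one group $G$, all at most $t$. Some $x\in U$ beats at most $(|U|-1)/2$ members of $U$. Outside $U$, it can beat only items that are at most $t+1$. There are at most $(F(t+1)+\delta)|G|-|U|$ of these. Hence

$$s(x)\le F(t+1)+\delta-\frac{|U|}{2|G|}.$$

Taking $U$ to be a singleton proves the first assertion of part 1. Taking $U$ to be all items of $G$ that are at most $t$ and have score at least $F(t+1)-a$ gives $|U|\le2(a+\delta)|G|$. Summing over the groups proves the second.

If instead all items of $U$ exceed $t+1$, each beats every item of $G$ that is at most $t$. So some $x\in U$ has $s(x)\ge F(t)-\delta+|U|/(2|G|)$. Part 2 follows in the same way. ∎

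## 3. Sorting with error 3: proof of Theorem 1

In this section $\delta=1/100$, so $g=O(\log N)$.

**Lemma 3 (peeling).** Suppose $F(\min X+2)\ge1/10$. Score $X$ and list it by nondecreasing score. If all groups are representative, then none of the first $\lceil n/25\rceil$ items exceeds any later item by more than 3.

*Proof.* Suppose $x$ precedes $y$ and $x>y+3$. By Lemma 2,

$$F(y+2)-\delta\le s(x)\le s(y)\le F(y+1)+\delta .$$

Since $F(y+2)\ge1/10$, it follows that $F(y+1)\ge1/10-2\delta$.

Apply Lemma 2(1) with $t=y+1$ and $a=\delta$. Among the items that are at most $y+1$, at most $4\delta n$ have score at least $F(y+2)-\delta$. All the others have score strictly below $s(x)$. Thus at least $(1/10-6\delta)n=n/25$ items precede $x$, and $x$ is not among the first $\lceil n/25\rceil$. ∎

**Algorithm Sort$(X)$.**

1. If $n\le g^2$, sort $X$ by Lemma 1 and return.
2. Play a round robin on a uniformly random sample of $g$ items. Choose a central item $p$, and split $X$ into $L,p,R$.
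3. If $|R|>7n/8$, score $R$. Remove its $\lceil|R|/25\rceil$ lowest-scoring items and place them immediately after $p$, in nondecreasing score order.
4. If $|L|>7n/8$, score $L$. Remove its $\lceil|L|/25\rceil$ highest-scoring items and place them immediately before $p$, in nondecreasing score order.
5. In parallel, recursively sort the remainders of $L$ and $R$. Place them at the beginning and at the end, respectively.

**Correctness.** At most $N^3$ samples and groups are drawn. By (1), all are representative with probability at least $1-N^{-c}$. Assume this event.

Suppose step 3 applies. The pivot and the items it beat in the round robin make up at least a quarter of the sample, and they are all at most $p+1$. So at least $(1/4-\delta)n$ items of $X$ are at most $p+1$. Fewer than $n/8$ items lie outside $R$. Hence at least

$$(1/4-\delta-1/8)\,n\ge|R|/10$$

items of $R$ are at most $p+1$. Also $p+1\le\min R+2$. Lemma 3 therefore applies to $R$. No item placed in step 3 exceeds a later item of $R$ by more than 3, however the remainder is ordered. Step 4 is symmetric.

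Pairs separated by the split are inverted by at most 2. Pairs in the same recursive call are handled by induction. The output therefore has error at most 3.

**Cost.** Every recursive call has size at most $24n/25$, whatever the answers and random choices. The recursion depth is thus $O(\log N)$.

- Step 2 uses at most $g^2/2+n\le2n$ comparisons. This is $O(N)$ per level.
- Steps 3 and 4 use at most $25g$ comparisons per item they place. Placed items never enter a recursive call, so the total is at most $25gN$.
- Step 1 uses $O(n^{3/2})=O(gn)$ comparisons. It is applied to disjoint sets, so the total is $O(gN)$.

The sum is $O(N\log N)$. Each level takes at most three rounds, and the base cases take $O(g)$ rounds in parallel. This proves Theorem 1. ∎

## 4. Error below 3: proof of Theorem 2

We hide one item of value 3 and one of value 0 among items of values 1 and 2. Our adversaries repeat their earlier answer to a repeated query, so we may assume that no pair is compared twice. Fix the algorithm's random choices; we average over them at the end.

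Put $D=\lceil\sqrt N\rceil$. An item is *young* during its first $D$ comparisons and *old* afterwards.

**The reference experiment.** All values are equal. Each item $z$ has an independent uniform label $b(z)\in\{1,2\}$. When an old item $z$ meets a young item, $z$ wins exactly when $b(z)=2$. Every other comparison is decided by its own fair coin.

**The planted experiment for an ordered pair $(x,y)$.** Give $x$ value 3 and $y$ value 0. Give every other item $z$ an independent uniform value $v(z)\in\{1,2\}$. The adversary answers as follows.

- The item $x$ beats $y$.
- If $z\notin\{x,y\}$ meets $x$ or $y$, then $z$ wins exactly when $v(z)=2$.
- All other comparisons follow the reference rule, with $b(z)$ defined when $z$ becomes old. If $z$ met neither $x$ nor $y$ while young, set $b(z)=v(z)$. Otherwise let $b(z)$ be a fresh uniform label.

These answers are legal. The only forced outcomes are that $x$ beats the values 0 and 1, and that the value 2 beats $y$.

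Let $\tau$ be a complete transcript of queries and answers. Call $\{x,y\}$ *hidden in $\tau$* if:

1. each of $x,y$ takes part in at most $D$ comparisons;
2. $x$ and $y$ are not compared;
3. no item $z$ meets both $x$ and $y$ and is young in at least one of those two comparisons.

**Claim.** If $\{x,y\}$ is hidden in $\tau$, then $\tau$ has the same probability in the reference experiment and in the planted experiment for $(x,y)$.

*Proof.* The ages of the items at each query are determined by $\tau$. In the reference experiment, all comparisons of one old item $z$ with young items are governed by the single fair bit $b(z)$. Every other comparison has its own fair bit. All these bits are independent. We check that the planted experiment has the same description along $\tau$. By conditions 1 and 2, the items $x,y$ are always young and never meet.

Suppose an old item $z$ meets $x$ or $y$. By condition 3 and the absence of repeated queries, $z$ met neither of them while young. So $b(z)=v(z)$, and the answer follows the reference rule.

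Suppose a young item $z$ meets $x$ or $y$. The answer is governed by the fair bit $v(z)$. This bit governs no other answer in $\tau$, because $z$ never meets the other planted item, and $b(z)$, if needed, is fresh.

All remaining comparisons follow the reference rule by definition. ∎

Suppose $\tau$ contains $Q$ comparisons. At most $2Q/D$ items take part in more than $D$ comparisons, so at most $2QN/D$ pairs violate condition 1. At most $Q$ pairs violate condition 2. An item $z$ with $\deg(z)$ comparisons witnesses at most $D\deg(z)$ violations of condition 3, for a total of at most $2QD$. The number of pairs that are not hidden is therefore at most

$$2QN/D+Q+2QD\le7Q\sqrt N .$$

For each hidden pair, the output determined by $\tau$ has error 3 in one of its two planted experiments, namely the one in which the earlier item has value 3.

Choose $(x,y)$ uniformly among the $N(N-1)$ ordered pairs. By the Claim, the probability of error 3 is at least

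$$\frac{\binom N2-7\sqrt N\,\mathbb E[Q]}{N(N-1)}=\frac12-\frac{7\,\mathbb E[Q]}{(N-1)\sqrt N},$$

where the expectation is taken in the reference experiment. The inequality remains true after averaging over the algorithm's random choices.

If the failure probability is at most $1/2-\gamma$, then $\mathbb E[Q]\ge\gamma(N-1)\sqrt N/7$. The reference experiment is itself a legal input with a legal adversary, so Theorem 2 follows. ∎

## 5. Linear selection: proof of Theorem 3(a)

As in [1, 5, 8], we distinguish whether few or many values lie near the target. We bracket the target with a sample, as Floyd and Rivest do [4], and let random groups vote on which items to discard, as Trevisan does [8]. We then evaluate all the resulting order statistics in one common ordering, so that their errors do not accumulate.

We may assume that $N$ exceeds a constant depending on $c$. Put

$$\delta=N^{-1/4},\qquad h=\lceil N^{1/8}\rceil,\qquad\eta=N^{-1/20},\qquad r=\lceil9(c+2)\rceil .$$

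Then $g=O(\sqrt N\log N)$. Extend the rank notation by $X_{(j)}=-\infty$ for $j<1$ and $X_{(j)}=+\infty$ for $j>|X|$.

**Lemma 4.** Let $N^{2/3}<n\le N$, $1\le i\le n$, and $m=X_{(i)}$. With $O(n)$ comparisons one can produce sets $S,X'\subseteq X$ and integers $j_-,j_+,i'$, where $|S|=g$ and $|X'|\le6r\eta n$. Write $A=S_{(j_-)}$, $B=S_{(j_+)}$ and $m'=X'_{(i')}$. With probability $1-O(N^{-c-1})$:

1. $A\le m\le B$;
2. $B\le m+1$ or $m'\le m$;
3. $A\ge m-1$ or $m'\ge m$.

(The algorithm does not find the items with values $A,B,m'$.)

*Proof.* Put $\theta=(i-1/2)/n$. Let $S$ be a uniformly random sample of size $g$, and set

$$j_-=\lfloor(\theta-\delta)g\rfloor,\qquad j_+=\lceil(\theta+\delta)g\rceil+1 .$$

More than a $\theta$ fraction of $X$ is at most $m$, and less than a $\theta$ fraction is strictly below $m$. So assertion 1 holds if $S$ is representative.

*Construction of $X'$.* Perform the following trial $2r-1$ times with independent randomness. Partition $X$ uniformly at random into groups of predetermined sizes in $[h,2h)$. Split each group $G$ into parts Low, Middle and High, where

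$$|\mathrm{Low}|=\max\{0,\lfloor(\theta-\eta)|G|\rfloor\},\qquad|\mathrm{High}|=\max\{0,\lfloor(1-\theta-\eta)|G|\rfloor\}.$$

To do this, use deterministic linear-time selection [3]. Given exact comparisons, it splits a totally ordered set into lowest, middle and highest parts of prescribed sizes with $O(|G|)$ comparisons. Whenever it requests a comparison implied by transitivity from earlier answers in this group and trial, supply the implied answer without querying.

The recorded wins then form an acyclic graph, and the split is correct for every linear extension of that graph. Consequently:

> $(*)$ From each High item there is a chain of recorded wins, inside its group, to every item of the group that is not High.

Discard an item *upwards* if it is High in at least $r$ trials, and *downwards* if it is Low in at least $r$ trials. Let $X'$ be the remaining items. Let $i'$ be $i$ minus the number of items discarded downwards.

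Every remaining item is Middle at least once. Each Middle part has size at most $2\eta|G|+2\le3\eta|G|$. Thus $|X'|\le6r\eta n$.

*Assertion 2.* Suppose first that $F(m+1)\ge\theta+3\delta$. A representative $S$ then has at least $(\theta+2\delta)g\ge j_+$ items that are at most $m+1$. So $B\le m+1$.

Now suppose $F(m+1)<\theta+3\delta$. Let $P$ consist of the $i$ smallest items, with ties broken in a fixed way. Let $E$ be the items outside $P$ that are at most $m+1$. Then $|E|<3\delta n$.

Fix $u\in P$. Call a trial *bad for $u$* if the group $G$ containing $u$ meets $E$, or if at least a $\theta+\eta$ fraction of $G\setminus\{u\}$ lies in $P$. The density of $P$ in $X\setminus\{u\}$ is at most $i/n\le\theta+\eta/2$. By a union bound and Hoeffding's inequality, a trial is bad with probability at most

$$2h\cdot\frac{3\delta n}{n-1}+e^{-\eta^2(h-1)/2}\le N^{-1/9}.$$

The item $u$ can be High only in a bad trial. Indeed, if $G$ avoids $E$, then items of $P\cap G$ can beat only items of $P\cap G$. If $u$ is High, then $(*)$ puts all items of $G$ that are not High in $P$. There are at least $(\theta+\eta)|G|$ of these, so the trial is bad.

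Badness depends only on the random partition, so it is independent across trials. Hence $u$ is discarded upwards with probability at most $4^rN^{-r/9}=O(N^{-c-2})$. With probability $1-O(N^{-c-1})$, no item of $P$ is discarded upwards. In that case $X'$ contains at least $i'$ items of $P$, and so $m'\le m$.

Assertion 3 follows by symmetry. ∎

Apply Lemma 4 repeatedly, until the set has size at most $N^{2/3}$ or the rank is out of range. At most seven applications are needed, because $(6r\eta)^7N\le N^{2/3}$ for large $N$. They use $O(N)$ comparisons, and all succeed with probability at least $1-N^{-c}$. Assume that they do.

Let $m_0,m_1,\dots,m_\ell$ be the successive target values. Let $A_j,B_j$ be the sample order statistics that bracket $m_j$. Define

$$\Phi_\ell=m_\ell,\qquad\Phi_j=\operatorname{median}(A_j,\Phi_{j+1},B_j).$$

We claim that $m_j-1\le\Phi_j\le m_j+1$, by downward induction on $j$. We have $A_j\le m_j$. Assertion 2 and the induction hypothesis give $B_j\le m_j+1$ or $\Phi_{j+1}\le m_j+1$. So two of the three arguments of the median are at most $m_j+1$. The lower bound is symmetric. In particular, $|\Phi_0-m_0|\le1$.

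It remains to evaluate $\Phi_0$ approximately. Let $Y$ be the union of the samples, together with the last set if its rank is in range. Then $|Y|=O(N^{2/3})$. By Lemma 1, $O(N)$ comparisons give an ordering $z_1,z_2,\dots$ of $Y$ with error at most 2. Evaluate all order statistics and medians in the expression $\Phi_0$ according to this ordering, and output the result $z$.

Let $v$ denote the true values, and put $v'(z_j)=\max_{l\le j}v(z_l)$. Then $v\le v'\le v+2$. The expression $\Phi_0$ is monotone in the values and commutes with adding a constant, so

$$\Phi_0(v)\le\Phi_0(v')\le\Phi_0(v)+2 .$$

Since $v'$ is nondecreasing along the computed ordering, $\Phi_0(v')=v'(z)$. This is finite, so $z$ is an actual item, and $|v(z)-\Phi_0(v)|\le2$. Hence $z$ is within 3 of $m_0$. ∎

## 6. Selection with error 2: proof of Theorem 3(b)

A *solution* of the instance $(X,i)$ is an item of $X$ within 2 of $m=X_{(i)}$. A reduction is *safe* if every solution of the new instance solves the old one.

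**Lemma 5.** List $X$ in any order. Let $W$ be a block of consecutive items containing position $i$, and let $i'$ be that position counted within $W$. Suppose that there is no pair $x\in W$, $y\notin W$ of either of these kinds:

- $y$ is after $W$, $y\le m$, and $x>m+2$;
- $y$ is before $W$, $y\ge m$, and $x<m-2$.

Then passing to $(W,i')$ is safe.

*Proof.* If some item after $W$ is at most $m$, then all of $W$ is at most $m+2$. Otherwise $W$ contains at least $i'$ items that are at most $m$, so $W_{(i')}\le m$. In both cases every solution of $(W,i')$ is at most $m+2$. The lower bound is symmetric. ∎

In particular, a *quickselect step* is safe: split at a pivot, and keep whichever of $L,\{p\},R$ contains position $i$.

Put $\delta=1/100$. If $n\le2g$, solve the instance by Lemma 1. Otherwise run the following phase, and repeat on the resulting instance.

1. Perform up to $g$ quickselect steps, each with a fresh uniform pivot from the current set. End the phase as soon as the size is at most $(1-\delta)n$.
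2. If the phase has not ended, let $(C,j)$ be the current instance. Put $n'=|C|$ and $\theta=(j-1/2)/n'$. Call a pivot *low* if its step kept $R$, and *high* if its step kept $L$. Let $q$ be the fraction of low pivots.
3. If $q>\theta+2\delta$, pass to $(C,1)$. If $q<\theta-2\delta$, pass to $(C,n')$.
4. If $|q-\theta|\le2\delta$, score $C$ and list it by nondecreasing score. Keep the block $W$ of positions within $n'/4$ of $j$, adjusting the rank as in Lemma 5.

In the analysis of steps 3 and 4, the function $F$ refers to $C$, and $m=C_{(j)}$. Low pivots are at most $\min C+1$, and high pivots are at least $\max C-1$.

**The pivots form a good sample.** Fix $t$. For each pivot, take the indicator that it is at most $t$, minus the conditional probability of that event. These are martingale differences, each with conditional range of length 1. Set them to zero after an early end of the phase. By the Azuma–Hoeffding inequality, their sum exceeds $\delta g$ in absolute value with probability at most $2e^{-2\delta^2g}$.

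If step 2 is reached, $C$ makes up more than a $1-\delta$ fraction of every set from which a pivot was drawn. Each of the conditional probabilities is then within $\delta$ of $F(t)$. Take a union bound over the at most $N$ relevant thresholds and over all phases. With probability at least $1-N^{-c}$, all scoring groups are representative, and every phase that reaches step 2 satisfies

$$\bigl|\text{fraction of pivots that are at most }t\;-\;F(t)\bigr|\le2\delta\quad\text{for all }t. \tag{2}$$

Assume this event.

**Step 3 is safe.** If $q>\theta+2\delta$, then (2) gives $F(\min C+1)>\theta$. Thus $\min C\le m\le\min C+1$. Every solution of $(C,1)$ lies in $[\min C,\min C+2]$, and so is within 2 of $m$. The other case is symmetric.

**Step 4 is safe.** Suppose that some $y\le m$ lies after $W$, and that some $x\in W$ exceeds $m+2$. Then every high pivot exceeds $m+1$. By (2),

$$F(m+1)\le q+2\delta\le\theta+4\delta<F(m)+4\delta .$$

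Lemma 2(1) gives $s(y)\le F(m)+5\delta$. By Lemma 2(2) with $t=m$ and $a=5\delta$, at most $12\delta n'$ items above $m+1$ have score at most $s(y)$. The position of $y$ is therefore at most

$$(F(m+1)+12\delta)\,n'\le j+16\delta n'<j+n'/4 .$$

This contradicts the assumption that $y$ lies after $W$. By symmetry, the other kind of pair does not occur either, so Lemma 5 applies.

**Cost.** A phase uses at most $2gn$ comparisons. It reduces the size to at most $(1-\delta)n$ unless step 3 applies.

Step 3 applies at most once. Once the rank is 1, it stays 1. Every later phase that reaches step 2 then has $q=0$ and $\theta=1/(2n')\le2\delta$, so it uses step 4. The largest rank is symmetric.

The costs therefore sum to $O(gN)=O(N\log N)$. ∎

## 7. A selection lower bound: proof of Theorem 3(c)

By symmetry, assume that the rank is $n\ge N/2$. Adding $N-n$ items of value 100 to an instance with values in $[0,3]$ turns the selection algorithm into a maximum-finding algorithm for $n$ items. Its failure probability is at most $n^{-2}$.

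Suppose this algorithm always uses at most $Kn$ comparisons, where $K$ is a positive integer. We may assume that $K\le\ln n$ and that $n$ is large. As in Section 4, fix its random choices and assume that no query is repeated. Put $T=100K^2$ and $\alpha=1/T$.

**The reference strategy.** Draw an independent fair coin for every pair of items. If both compared items already have at least $T$ wins, their coin decides the winner; call this a *coin comparison*. Otherwise the item with fewer wins so far wins, with ties broken by index. The fewer-wins rule comes from the deterministic lower bounds of [1, 7].

Fix a reference transcript $\tau$, with output $y$. Call an item *light* if it has at most $2K$ wins and at most $8K$ losses in $\tau$. At least $n-n/2-n/8=3n/8$ items are light.

An item that beats a light item has at most $2K$ wins just before doing so. Hence each item beats at most $2K+1$ light items.

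The item $y$ has at most $T$ wins outside coin comparisons. It has at most $Kn/T$ wins in coin comparisons, since at most $Kn/T$ items ever reach $T$ wins. So the number of light items reachable from $y$ by at most two wins, including $y$ itself, is at most

$$1+(2K+1)(1+T+Kn/T)\le1+3K+300K^3+\frac{3n}{100}\le\frac n8 .$$

Call the other light items *candidates*. There are at least $n/4$ of them.

**The planted experiment.** Choose a uniform ordered pair $(x,y)$. Give $x$ value 3 and $y$ value 0. Independently give every other item $z$ value 2 with probability $\alpha$, and value 1 otherwise.

Couple the coin of $\{y,z\}$ to the value of $z$. It favors $z$ with probability 1 if $z$ has value 2, and with probability $(1/2-\alpha)/(1-\alpha)$ otherwise. The coins are still independent and fair. The adversary gives the reference answer whenever it is legal, and the forced answer otherwise.

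Suppose that $y$ is the output of $\tau$ and that $x$ is a candidate. All answers in $\tau$ are legal provided that:

- every item beaten by $y$ has value 1, and
- every item that beats $x$ has value 2.

These two sets are disjoint and avoid $\{x,y\}$, because $x$ is a candidate.

Condition on the reference strategy producing $\tau$. This fixes exactly the coins used in $\tau$, and the values of the items outside $\{x,y\}$ remain independent.

- An item beaten by $y$ in a coin comparison certainly has value 1.
- Each of the at most $T$ other items beaten by $y$ has value 1 with probability $1-\alpha$.
- Each of the at most $8K$ items that beat $x$ has value 2 with probability at least $\alpha$, since its coin with $y$ is either unused or favors it.

So with conditional probability at least $(1-\alpha)^T\alpha^{8K}\ge T^{-8K}/4$, the actual execution follows $\tau$. Its output then has error 3.

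Summing over transcripts and candidates, the failure probability is at least

$$\frac{n/4}{n(n-1)}\cdot\frac{T^{-8K}}4\ge\frac{T^{-8K}}{16n}.$$

This also holds after averaging over the algorithm's random choices. Hence $(100K^2)^{8K}\ge n/16$, which gives $K=\Omega(\log n/\log\log n)$. ∎

## 8. Error 3 in $d$ rounds: proof of Theorem 4

Put $\delta=N^{-1/(d+1)}/18$. Sort a set of size at most $g$ by a round robin. On a larger set $X$, do both of the following in one round.

- Draw a uniform sample $S$ of size $g$, and compare every item with every member of $S$. Let $\sigma(x)$ be the fraction of $S$ beaten by $x$, counting an item as beating itself.
- Compute the scores $s(x)$.

List $X$ lexicographically by $(\sigma(x),s(x))$. For each value $q$ of $\sigma$, the set

$$B_q=\{x:\sigma(x)=q,\ |s(x)-q|\le2\delta\}$$

occupies consecutive positions. Recursively sort, in parallel, those $B_q$ of size at most $18\delta n$. Leave all other items in place.

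By (1), all samples and groups are representative with probability at least $1-N^{-c}$. Assume this. Suppose $x$ precedes $y$ in the list and $x>y+3$. It suffices to show that $x$ and $y$ enter the same recursive call.

Let $F_S(t)$ be the fraction of $S$ that is at most $t$. Then

$$\sigma(y)\le F_S(y+1)\le F_S(y+2)\le\sigma(x)\le\sigma(y).$$

So these quantities all equal some $q$, and both $F(y+1)$ and $F(y+2)$ lie in $[q-\delta,q+\delta]$. By Lemma 2 and the lexicographic order,

$$q-2\delta\le F(y+2)-\delta\le s(x)\le s(y)\le F(y+1)+\delta\le q+2\delta .$$

Thus $x,y\in B_q$.

Now apply both parts of Lemma 2 with $t=y+1$ and $a=3\delta$. The set $B_q$ contains at most $8\delta n$ items that are at most $y+1$, and at most $8\delta n$ items above $y+2$. At most $2\delta n$ items of $X$ lie in $(y+1,y+2]$. So $|B_q|\le18\delta n$, and $B_q$ is sorted recursively.

After $d-1$ rounds, every subproblem has size at most $(18\delta)^{d-1}N=N^{2/(d+1)}\le g$. One more round finishes the sort. Each round uses at most $2gN=O(N^{1+2/(d+1)}\log N)$ comparisons. ∎
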